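\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}\,}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\d{\,\mathrm{d}}
\def\F{\mathcal{F}}
\def\V{\mathcal{V}}
\def\Z{\mathcal{Z}}
\def\Ys{Y^{\mathrm{s}}}
\def\Yr{Y^{\mathrm{r}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\title{Exact asymptotics for the exit time of fractional Brownian motion from a parabolic domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact asymptotics of the probability that a multi-dimensional fractional Brownian motion remains in the domain $\{\|x\|^p\le a+y\}$ for a long time. The result covers all Hurst parameters $H$, all dimensions and all $p>1$, and refines the logarithmic asymptotics of Aurzada and Lifshits. For $H\neq1/2$ the answer changes its form at an explicit critical value of $p$, which cannot be seen on the logarithmic scale.
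\end{abstract}

\section{Introduction and main result}

Let $X$ and $Y$ be independent standard fractional Brownian motions (FBM) with Hurst parameter $H\in(0,1)$ and with values in $\R^d$ and $\R$, respectively. Fix $p>1$ and $a>0$, and let $\tau_D$ be the time at which $(X,Y)$ leaves $D:=\{(x,y):\|x\|^p\le a+y\}$. Our object is
$$
 \P(\tau_D\ge T)=\P\big(\|X(t)\|^p\le a+Y(t),\ \forall t\in[0,T]\big),\qquad T\to\infty .
$$

For Brownian motion, the logarithm of this probability was studied in \cite{BDS,Li}, and its asymptotics was found by Lifshits and Shi \cite{LS}; see \cite{DeB} for horn-shaped domains. Aurzada and Lifshits \cite{AL} extended the result of \cite{LS} to all $H$. To state their theorem, put
$$
 \alpha:=\frac1{pH},\qquad q:=\frac{2H+1}{\alpha+2},\qquad
 \beta:=\frac{2H(p-1)}{2Hp+1}=2(q-H)=1-\alpha q,
$$
and let $\kappa_0=\kappa_{H,d}$ be the small deviation constant (cf.\ \cite{LL,AL}),
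\begin{equation}\label{sd}
 \kappa_0:=-\lim_{r\to0}r^{1/H}\log\P\big(\sup\nolimits_{[0,1]}\|X\|\le r\big)\in(0,\infty).
\end{equation}
With $\|\cdot\|_H$ denoting the norm of the reproducing kernel Hilbert space (RKHS) of $Y$ on $[0,1]$, they proved that
\begin{equation}\label{AL}
 \log\P(\tau_D\ge T)\sim-\kappa T^\beta,\qquad
 \kappa:=\inf_{h\ge0}\Big[\kappa_0\int_0^1h(t)^{-\alpha}\d t+\frac{\|h\|_H^2}2\Big].
\end{equation}
For $H\ne1/2$ we know of no refinement of \eqref{AL}. For a half-space, Molchan's exponent \cite{Mol} was recently improved to exact asymptotics by M\"onch \cite{Moe} for $H<1/2$ and by Hashorva and Novikov \cite{HN} for all $H$.

Here we determine the asymptotics of $\P(\tau_D\ge T)$ itself. Let $h$ be the minimizer in \eqref{AL}; it exists and is unique by Lemma~\ref{lem:h}. Let $\rho$ be the covariance function of the stationary process $U(\sigma):=e^{-H\sigma}Y(e^\sigma)$. Its Fourier transform is (see \cite[Section 4.4]{LV})
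\begin{equation}\label{spec}
 \hat\rho(\omega)=\int_\R e^{i\omega x}\rho(x)\d x
 =\frac{\Gamma(2H+1)\sin\pi H}{\pi}\,\cosh(\pi\omega)\,\Gamma(i\omega-H)\,\Gamma(-i\omega-H).
\end{equation}
Finally, set
$$
 m:=\min(2H,1),\quad \theta_1:=\frac{d(2H+1)^2}{16},\quad \theta_2:=\frac{d(2H-1)^2}{8},\quad
 p_c:=\begin{cases}2/(1-2H),&H<1/2,\\ \infty,&H=1/2,\\ 1/(H(2H-1)),&H>1/2.\end{cases}
$$
The numbers $p-p_c$ and $q-m$ have the same sign.

\begin{thm}\label{thm}
For all $H\in(0,1)$, $d\ge1$, $p>1$ and $a>0$ there is $C\in(0,\infty)$ such that the following holds as $T\to\infty$.

\smallskip\noindent{\rm(i)} If $p<p_c$, then
$$
 \P(\tau_D\ge T)\sim C\,T^{-\gamma}\exp(-\kappa T^\beta),
$$
where $\gamma=\theta_2-(1-\beta)\theta_1+\gamma_0$ and
$$
 \gamma_0:=\frac1{4\pi}\int_\R\log\Big(1+(\alpha+1)\frac{\hat\rho(\omega)}{\hat\rho(i\beta/2)}\Big)\d\omega .
$$

\noindent{\rm(ii)} If $p>p_c$, then
$$
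 \P(\tau_D\ge T)\sim C\,T^{-\gamma}\exp\big(-\kappa T^\beta+a\kappa_1T^{\beta/2-H}\big),\qquad
 \gamma=\beta\Big(\theta_1-\frac{\theta_1-\theta_2}{1-\alpha m}\Big).
$$
Here $\kappa_1=\alpha\kappa_0\int_0^1h^{-\alpha-1}\in(0,\infty)$ if $H<1/2$, and $\kappa_1=0$ if $H>1/2$.

\smallskip\noindent{\rm(iii)} If $p=p_c$, then
$$
 \P(\tau_D\ge T)\sim C\,T^{-\gamma}(\log T)^{-\gamma'}\exp\big(-\kappa T^\beta+a\kappa_2(\log T)^{1/(\alpha+2)}\big),
$$
where
$$
 \gamma=\theta_2-(1-\beta)\theta_1,\qquad
 \gamma'=\frac{\theta_1-\theta_2}{2H(p-1)}+\frac{\alpha+1}{(\alpha+2)\max(1,2H)} .
$$
Here $\kappa_2=2(\alpha(\alpha+2)\kappa_0/2)^{1/(\alpha+2)}$ if $H<1/2$, and $\kappa_2=0$ if $H>1/2$.
\end{thm}

For $H<1/2$ and $p>p_c$ we have $\beta/2>H$, so the correction to \eqref{AL} is itself stretched exponential. The transition comes from the behaviour of $h$ at zero: $h(t)\asymp t^q$ for $p<p_c$, but $h(t)\asymp t^m$ for $p>p_c$.

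As in \cite{LS,AL}, the process $Y$ follows the curve $T^qh(t/T)$ and confines $X$ to a tube. The main task is to evaluate the probability of this tube up to a factor $1+o(1)$, although $X$ is not Markov and the wall of the tube is as rough as $Y$. Several ideas are borrowed. The use of the Riemann--Liouville process together with Anderson's inequality comes from \cite{LL,AL}. Producing a renewal structure by expanding a weak interaction is standard in Ornstein--Zernike theory, cf.\ \cite{CIV}. Straightening a tube by a time change goes back, for Brownian motion, to A.~Novikov \cite{Nov}. The appearance of a trace under small ball conditioning is familiar from Onsager--Machlup functionals \cite{SZ}.

Section~\ref{sec:h} deals with the function $h$. Sections~\ref{sec:straight}, \ref{sec:smooth} and \ref{sec:rough} treat straight, smooth and rough tubes. The theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:gen} collects some remarks. The letters $c,C$ denote positive constants that may change from line to line. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and write $\chi_L(t):=\chi(t/L)$.

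\section{The extremal function}\label{sec:h}

Let $K(t,t')=(tt')^H\rho(\log(t/t'))$ be the covariance of $Y$. We have
\begin{equation}\label{rho}
 \rho(x)=\cosh Hx-\tfrac12|2\sinh\tfrac x2|^{2H}
 =\tfrac12e^{-H|x|}+\tfrac12\sum_{j\ge1}(-1)^{j+1}\binom{2H}je^{-(j-H)|x|}.
\end{equation}
Thus $\rho(x)\asymp e^{-(m-H)|x|}$. For $H\ne1/2$, the ratio of these two functions tends exponentially fast to $\rho_0:=\max(H,1/2)$.

\begin{lem}\label{lem:h}
Problem \eqref{AL} has a unique minimizer $h$, and
\begin{equation}\label{EL}
 h(t)=\alpha\kappa_0\int_0^1K(t,t')h(t')^{-\alpha-1}\d t'.
\end{equation}
The function $u(\sigma):=e^{-q\sigma}h(e^\sigma)$, $\sigma<0$, satisfies
\begin{equation}\label{ureg}
 u\ge c,\qquad |u^{(j)}(\sigma)|\le C_j\,u(\sigma)\min(1,|\sigma|)^{1-j},\quad j\ge1 .
\end{equation}
As $\sigma\to-\infty$, the following holds.

{\rm(i)} If $p<p_c$, then $u(\sigma)=u_*+O(e^{c\sigma})$, where $u_*^{\alpha+2}=\alpha\kappa_0\hat\rho(i\beta/2)$.

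{\rm(ii)} If $p>p_c$, then $u(\sigma)\sim c\,e^{(m-q)\sigma}$.

{\rm(iii)} If $p=p_c$ and $A(\sigma):=\rho_0\alpha\kappa_0\int_\sigma^0u^{-\alpha-1}$, then both $u(\sigma)^{\alpha+2}$ and $A(\sigma)^{\alpha+2}$ are equal to $\rho_0\alpha(\alpha+2)\kappa_0|\sigma|+O(\log|\sigma|)$.
\end{lem}

\begin{proof}
{\it Step 1: The Euler--Lagrange equation.}
The functional in \eqref{AL} is strictly convex, coercive, lower semicontinuous and finite at $t^q$. So it has a unique minimizer. Varying $h$ by positive multiples of $K(t,\cdot)$ gives ``$\ge$'' in \eqref{EL}, by monotone convergence. Hence $h(t)\ge ct^m$. For fixed $t>0$ the ratio $K(t,\cdot)/h$ is therefore bounded. Small negative multiples are thus admissible too, and \eqref{EL} follows.

Put $G(x):=e^{-\beta x/2}\rho(x)$ and $f:=\alpha\kappa_0u^{-\alpha-1}$, extended by zero to $\sigma>0$. Then \eqref{EL} reads $u=G*f$ on $\sigma\le0$.

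\step{Step 2: Regularity.}
Since $G(x+x')\asymp G(x)$ for $|x'|\le1$, the same is true of $u$. Hence $u\ge cf$, which means that $u\ge c$ and $f\le C$. Also $G\le Cu$ on $\sigma\le0$.

By \eqref{rho}, $G'$ is locally integrable and $|G^{(j)}(x)|\le C_jG(x)\min(1,|x|)^{-j}$. This gives $|u'|\le Cu$. Therefore $|f'|\le Cf$ on $\sigma<0$ and $u'=G*f'-f(0)G$.

Suppose that \eqref{ureg} is known up to order $j$, and let $\delta=\min(1,|\sigma|)$. Split $f'$ smoothly into a part supported within $\delta/2$ of $\sigma$ and a part vanishing within $\delta/4$ of $\sigma$. Differentiate $G*f'$ $j$ times. For the first part put one derivative on $G$, and for the second part put all of them on $G$. This yields $|u^{(j+1)}(\sigma)|\le Cu(\sigma)\delta^{-j}$.

\step{Step 3: The case $p<p_c$.}
Now $G(x)=O(e^{-c|x|})$, so $u$ is bounded. Moreover $\int G=\hat\rho(i\beta/2)$.

The even part $\rho(x)\cosh(\beta x/2)$ of $G$ is positive definite. We recall the argument from \cite[proof of Lemma 2.1]{HN}. By \eqref{rho}, this function has the form $\sum_lc_le^{-\lambda_l|x|}$. If $H\le1/2$, all $c_l\ge0$. If $H>1/2$, then $\lambda_l\le1$ when $c_l>0$, $\lambda_l\ge1$ when $c_l<0$, and $\sum c_l\lambda_l=-\rho'(0)=0$. So $\sum c_l\lambda_l/(\lambda_l^2+\omega^2)\ge\sum c_l\lambda_l/(1+\omega^2)=0$.

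Let $\psi:=(\alpha\kappa_0u_*^{-\alpha-1}-f)1_{\sigma\le0}$. On $\sigma\le0$ we have
\begin{equation}\label{ueq}
 u-u_*+G*\psi=O(e^{c\sigma}),\qquad (u-u_*)\psi\ge c\psi^2 .
\end{equation}
Multiply the first relation by $\psi\varphi^2$, where $\varphi(\sigma)=e^{-\delta|\sigma-\sigma_0|}$, and integrate. By positive definiteness,
$$
 \int\psi\varphi^2\,(G*\psi)\ge-\|\psi\varphi\|_2^2\int G(x)(e^{\delta|x|}-1)\d x .
$$
For small $\delta$ we obtain $\|\psi\varphi\|_2\le Ce^{\delta\sigma_0}$. Now \eqref{ueq} and the Cauchy--Schwarz inequality give (i).

\step{Step 4: The cases $p\ge p_c$.}
If $p>p_c$, then $e^{(q-m)x}G(x)$ is bounded and tends to $\rho_0$ at $-\infty$. Since $f$ is bounded, dominated convergence gives (ii).

If $p=p_c$, then $G(x)-\rho_01_{x<0}=O(e^{-c|x|})$, so $u=A+O(1)$. As $-A'=\rho_0f$, it follows that $A\to\infty$ and $u\sim A\asymp|\sigma|^{1/(\alpha+2)}$. Inserting this bound for $f$ improves $u=A+O(1)$ to $u=A(1+O(1/|\sigma|))$. It remains to integrate $-(A^{\alpha+2})'=\rho_0\alpha(\alpha+2)\kappa_0(A/u)^{\alpha+1}$.
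\end{proof}

We shall use the Kac--Akhiezer formula \cite[Chapter 10]{BS} in the following form. If a continuous centered stationary Gaussian process $U_0$ has an exponentially decaying covariance with Fourier transform $f$, then
\begin{equation}\label{KA}
 \E\exp\Big(-\frac12\int_0^xU_0^2\Big)\sim C\exp\Big(-\frac x{4\pi}\int_\R\log(1+f)\Big),\qquad x\to\infty .
\end{equation}

\begin{lem}\label{lem:det}
Let $\V:=\alpha(\alpha+1)\kappa_0u^{-\alpha-2}$ and $\Delta(S):=\E\exp(-\frac12\int_{-\log S}^0\V U^2)$. As $S\to\infty$, in the cases $p<p_c$, $p>p_c$ and $p=p_c$, respectively,
$$
 \Delta(S)\sim CS^{-\gamma_0},\qquad \Delta(S)\to C,\qquad
 \Delta(S)\sim C(\log S)^{-(\alpha+1)/(2\rho_0(\alpha+2))}.
$$
\end{lem}

\begin{proof}
Let $p<p_c$ and $\V_*:=(\alpha+1)/\hat\rho(i\beta/2)$. For the constant potential $\V_*$ apply \eqref{KA}. Replacing $\V_*$ by $\V$ adds
$$
 -\frac12\int_0^1\int_{-\log S}^0(\V(\sigma)-\V_*)\,\mathrm{Var}_{\lambda,S}\,U(\sigma)\d\sigma\d\lambda
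$$
to the logarithm. The variance refers to the Gaussian law weighted with the potential $\lambda\V+(1-\lambda)\V_*$ on $[-\log S,0]$. It is at most $1$ and decreases in $S$. Since $\V-\V_*\in L^1$, the added term converges.

If $p>p_c$, then $\V\in L^1$. If $p=p_c$, then $\V\in L^2$, so the covariance operator of $\V^{1/2}U$ on $(-\infty,0]$ is Hilbert--Schmidt. Hence the regularized determinants $\det_2$ converge, and $\Delta(S)\sim C\exp(-\frac12\int_{-\log S}^0\V)$. Now use Lemma~\ref{lem:h}(iii).
\end{proof}

\section{Straight tubes}\label{sec:straight}

We freely use the inequalities of Anderson, Pr\'ekopa and Slepian \cite{Lif}, and the Gaussian correlation inequality (GCI) \cite{Roy}: symmetric convex events are nonnegatively correlated under a centered Gaussian law. We also use that the law of a continuous convex functional of a Gaussian vector has no atoms above its essential infimum \cite[Section 11]{Lif}.

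Put $\nu:=H-1/2$ and $s:=H+1/2$, so that $\theta_1=ds^2/4$ and $\theta_2=d\nu^2/2$. The Mandelbrot--van Ness representation reads $X=R+Z$, where
$$
 R(t)=\int_0^tk(t-t')\d w(t'),\qquad Z(t)=\int_0^\infty\big(k(t+t')-k(t')\big)\d w_-(t'),\qquad k(t)=\frac{c_Ht^\nu}{\Gamma(s)},
$$
and $w,w_-$ are independent Brownian motions in $\R^d$. Relation \eqref{sd} holds for the Riemann--Liouville process $R$ with the same constant \cite{LL,AL}. We write $If:=k*f$. Thus $I/c_H$ is fractional integration of order $s$, and the RKHS norm for $R$ is $\|I^{-1}f\|_2$.

\begin{prop}\label{prop:straight}
Let $r>0$. Let $E$ be an event determined by $R|_{[0,L]}$ on which $\sup_{[0,L]}\|R\|$ is bounded by a constant. Then
$$
 \lim_{N\to\infty}\exp(\kappa_0r^{-1/H}N)\ \P\big(E,\ \|R\|\le r\text{ on }[L,N]\big)
$$
exists and is finite. It is positive for $L=0$, $E=\Omega$. It does not change if $E$ is replaced by events $E_N$ determined by $R|_{[0,L]}$ with $\P(E_N\triangle E)\to0$.
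\end{prop}

\begin{proof}
Denote the probability by $P_N(E)$, and by $P_N$ if $L=0$, $E=\Omega$. Put $\varkappa=\kappa_0r^{-1/H}$. Conditioning on the past and using Anderson's inequality, we get
\begin{equation}\label{sub}
 P_N(E)\le\P(E)P_{N-L},\qquad\text{and hence}\qquad P_N\ge e^{-\varkappa N}
\end{equation}
by submultiplicativity. So the last two assertions follow from the first. It suffices to treat integer $L$ and $N$: scaling then gives convergence along each lattice $2^{-j}\mathbb N$, and $P_N(E)$ is monotone in $N$. Dividing $R$ and $r$ by $c_H$, we may assume $c_H=1$.

\step{Step 1: A moving average with finite range.}
The function $((1-(1+z)^{-8})/z)^s$ is analytic and has no zeros in $\operatorname{Re}z>-1/4$, and it equals $z^{-s}(1+O(|z|^{-8}))$ at infinity. It is the Laplace transform of an $L^2$ kernel which is smooth on $(0,\infty)$ and whose derivatives of all orders are $O(e^{-t/5})$ at infinity. A smooth cutoff far from the origin changes the transform by $o(1)(1+|z|)^{-10}$ on $\operatorname{Re}z\ge-1/8$.

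After a dilation we obtain a kernel $k_0$ supported in $[0,1]$ whose Laplace transform $\tilde k_0$ has no zeros in $\operatorname{Re}z\ge-c$ and satisfies $z^s-1/\tilde k_0(z)=O(|z|^{s-8})$ there. The symbol $1/\tilde k_0$ defines a causal operator $\Lambda$, which is $(1+\partial)^3$ followed by convolution with a kernel of size $O(e^{-ct})$. The symbol $z^s-1/\tilde k_0$ belongs to a causal kernel $k_1\in C^3(\R)$ with $k_1^{(j)}(t)=O((1+t)^{-1-s})$ for $j\le3$.

Let $B$ be a Brownian motion in $\R^d$, let $V(t)=\int_0^tk_0(t-t')\d B(t')$, and put $b=k_1*V$. Comparing symbols shows that $V$ is obtained from $B+\int_0^\cdot b$ as $R$ is obtained from $w$. By Girsanov's theorem, on $[0,N]$,
$$
 \P(R\in\cdot)=\E[e^{-\mathcal E_N};V\in\cdot],\qquad \mathcal E_N=\int_0^Nb\cdot\d B+\frac12\int_0^N\|b\|^2 .
$$

\step{Step 2: The density.}
Let $B_i$ be the increment process of $B$ on the block $[i-1,i]$, and let $V_i$ be the path of $V$ on this block. We use sup-norms for both. Then $V_i=B_{i-1}^++B_i^-$, where $B_i^\pm$ are linear images of $B_i$.

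Put $\bar V=V1_{[0,N]}$, $\bar b=k_1*\bar V$ and $\vartheta(t)=\chi((t-N+2)_+)$. We have $\int f\cdot\d B=\int\Lambda^*f\cdot V$ simultaneously for all $f\in C^3$ vanishing after $N$. Therefore
\begin{align*}
 \mathcal E_N={}&\Big[\int\Lambda^*\bar b\cdot\bar V+\frac12\int_\R\|\bar b\|^2\Big]
 -\Big[\int\Lambda^*((1-\vartheta)\bar b)\cdot\bar V+\frac12\int_N^\infty\|\bar b\|^2\Big]\\
 &+\int_{N-1}^N(1-\vartheta)b\cdot\d B .
\end{align*}
The first bracket is $\iint J(t-t')\bar V(t)\cdot\bar V(t')$, where $J$ has Fourier transform $\frac12(|\omega|^{2s}-|\tilde k_0(i\omega)|^{-2})$. Hence $J(t)=O((1+|t|)^{-2-2H})$. The second bracket is a quadratic form in $\bar V(N-\cdot)$ with a fixed kernel, which belongs to $L^1(\R_+^2)$ because $2s>1$.

Let $\partial_N$ denote $\mathcal E_N$ minus the first bracket. Let $\partial_N^K$ be the same quantity computed from $V1_{[N-K,N]}$. On our event $V$ is bounded, so, integrating the last term by parts,
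\begin{equation}\label{bdry}
 |\partial_N|,|\partial_N^K|\le C_1(1+\|B_N\|),\qquad |\partial_N-\partial_N^K|\le o_K(1)(1+\|B_N\|).
\end{equation}

\step{Step 3: Renewal structure.}
Let $J_{ij}$ be the contribution of the pair of blocks $i\le j$ to the first bracket. On our event $|J_{ij}|\le\epsilon_{j-i}:=C(1+j-i)^{-2-2H}$. Put $\varphi_{ij}:=e^{\epsilon_{j-i}-J_{ij}}-1\in[0,C\epsilon_{j-i}]$. Regarding $E$ as a condition on $V$, define
$$
 \Z_N(\Theta):=\E\Big[\Theta\,1_E\prod_{L<i\le N}1_{\|V_i\|\le r}\prod_{1\le i\le j\le N}(1+\varphi_{ij})\Big].
$$
Since $\sum j\epsilon_j<\infty$, we have $P_N(E)=e^{-c_1N+c_2+o(1)}\Z_N(e^{-\partial_N})$.

Write $1_{\|V_i\|\le r}$ as $1_{\|B_{i-1}^+\|\le r/2}\,1_{\|B_i^-\|\le r/2}$ plus a nonnegative remainder, and expand all products. In a given term, call $i>L$ a \emph{cut} if the product of the two indicators is chosen for block $i$ and no $\varphi_{jj'}$ with $j\le i\le j'$ is chosen. At a cut, the term splits into a function of $(B_j)_{j<i}$ times a function of $(B_j)_{j\ge i}$.

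Let $l_i$ be the total expectation of all possible left factors at a cut $i$, and let $l_i^0$ be the part with no earlier cut. Let $u_n$ be the total expectation of all possible factors between cuts at $i$ and $i+n$, with $u_0=1$. Then $(u_n)$ is a renewal sequence with $u_1>0$ and $u_n\le C^n$, and $l=l^0*u$. By supermultiplicativity, $\lambda:=\lim u_n^{1/n}$ exists and $u_n\le\lambda^n$. By the renewal theorem, $u_n\lambda^{-n}\to u_\infty\ge0$.

\step{Step 4: Reaching a cut.}
Let $\pi_n(B_N)$ be the conditional probability, given $B_N$, that $\|V_i\|\le r$ for $N<i<N+n$ and $\|B^+_{N+n-1}\|\le r/2$. We claim that $\pi_n(B_N)>0$ for all large $n$ if $\|V(N)\|=\|B_N^+(0)\|<r$.

Indeed, $B_N^+$ is continuous and vanishes at $1$, so there is $f\in C_c^\infty(0,1)$ with $\|B_N^++f\|<r$. The deterministic noise $\Lambda f$ after time $N$ produces the path $B_N^++f$ followed by zero, and this noise decays exponentially. So it satisfies all conditions strictly when $n$ is large. The Cameron--Martin theorem gives the claim.

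Let $\Theta_*=e^{(C_1+1)\|B_N\|}$, and let $\Z_N^0$ be the part of $\Z_N$ with no cut $i\le N-K$. For every $\epsilon>0$ there are $n$ and $C$ such that
\begin{equation}\label{steer}
 \Z_N(\Theta_*)\le Cl_{N+n}+\epsilon\Z_{N-1}(\Theta_*),\qquad
 \Z_N^0(\Theta_*)\le C\sum_{i=N-K}^{N+n}l_i^0+\epsilon\Z_{N-1}(\Theta_*).
\end{equation}
To see this, note that on $\{\pi_n(B_N)\ge\delta,\ \|B_N\|\le1/\delta\}$ each term can be prolonged to a cut at $N+n$ at bounded cost. On the complement, drop all factors that involve block $N$, keeping only the condition $\|B_N^+(0)\|\le r$. By independence and the claim, this part is at most $\epsilon\Z_{N-1}(1)$ if $n$ is large and $\delta$ is small.

\step{Step 5: Conclusion.}
We always have $l_N\le C\Z_N(e^{-\partial_N})\le C\Z_N(\Theta_*)$. First take $L=1$ and $E_0=\{\|V_1\|\le r/2\}$. Then $l_N\asymp u_{N-1}$, and $P_N(E_0)\asymp P_N$ by GCI. By \eqref{steer}, $\Z_N(\Theta_*)$ is $O(\lambda^N)$, and it is $o(\lambda^N)$ if $u_\infty=0$. Hence $\lambda e^{-c_1}=e^{-\varkappa}$ and $P_N=O(e^{-\varkappa N})$, and \eqref{sub} forces $u_\infty>0$.

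For general $E$, \eqref{sub} now gives $l_N=O(\lambda^N)$. Thus $\sum l_i^0\lambda^{-i}<\infty$ and $l_N\lambda^{-N}$ converges. By \eqref{steer}, $\Z_N(\Theta_*)=O(\lambda^N)$ and $\Z_N^0(\Theta_*)=o(\lambda^N)$. Decomposing at the last cut $i\le N-K$, we get
$$
 \Z_N(e^{-\partial_N^K})=o(\lambda^N)+\sum_il_i\,l'_{N-i},
$$
with weights $l'_j\ge0$ that do not depend on $E$. The case $E=E_0$ and Fatou's lemma show that $\sum l'_j\lambda^{-j}<\infty$. So $\lambda^{-N}\Z_N(e^{-\partial_N^K})$ converges. Finally let $K\to\infty$, using \eqref{bdry}.
\end{proof}

\section{Smooth tubes}\label{sec:smooth}

Let $A$ be a symmetric convex event of positive probability, and let $\|\cdot\|_{A,l}$ be the $L^l$ norm under $\P(\cdot\,|A)$. By the Cameron--Martin formula and Anderson's inequality,
\begin{equation}\label{subg}
 \E\big[e^{\int f\cdot\d w}\,\big|A\big]\le e^{\|f\|_2^2/2}.
\end{equation}
If $\sup_{[0,t]}\|R\|\le r$ on $A$, then moreover
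\begin{equation}\label{wsmall}
 \|w(t)\|_{A,l}\le C\sqrt l\;t^{1/2}(rt^{-H})^{1/3}.
\end{equation}
Indeed, we may take $t=1$ and $r<1$. Let $f$ decrease smoothly from $1$ to $0$ on $[1-r^{2/3},1]$. Then $\int_0^1(1-f)\d w$ is controlled by \eqref{subg}. Further, $\int_0^1f\d w=\int_0^1((I^*)^{-1}f)R$, and $\|(I^*)^{-1}f\|_{L^1[0,1]}\le C\|f''\|_1\le Cr^{-2/3}$.

We also need a simple estimate for $I^{-1}$, which is a multiple of $\partial^2$ composed with integration of order $2-s$. Let $\lambda>-1$. If $f$ is locally integrable and $f^{(j)}(t)=O(t^{\lambda-j})$ at infinity for $j\le3$, then splitting the integral smoothly near $t/2$ gives
\begin{equation}\label{symb}
 (I^{-1}f)^{(j)}(t)=O(t^{\lambda-s-j}),\qquad j=0,1 .
\end{equation}
If $f$ has compact support, then $I^{-1}f(t)=O(t^{-1-s})$.

A function $\xi$ on $[0,S]$ is called a \emph{bump of length $\ell$ at $t_0$} if $\ell\le t_0$, if $\xi$ vanishes outside $[t_0,t_0+\ell]\subset[0,S]$ and belongs to $C^1[0,S]\cap C^5[0,S)$, and if
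$$
 |\xi^{(j)}(t)|\le\ell^{-1}\min(\ell,S-t)^{2-j},\qquad2\le j\le5 .
$$
A bump need not vanish at $S$. For $t>t'$ put
\begin{equation}\label{kxi}
 k_\xi(t,t'):=k(t-t')\Big[\nu\,\frac{\xi(t)-\xi(t')}{t-t'}-H\xi'(t)+\frac12\xi'(t')\Big],
\end{equation}
and put $k_\xi=0$ otherwise. Define
$$
 K_\xi(\cdot,t'):=I^{-1}k_\xi(\cdot,t'),\qquad Q(\xi):=\int_0^S\int_0^tK_\xi(t,t')\d w(t')\cdot\d w(t).
$$

\begin{lem}\label{lem:Q}
If $\xi$ is a bump of length $\ell$ at $t_0$, then $\|K_\xi\|_2\le C(t_0/\ell)^{H\vee1/2}$. If $A$ is symmetric and convex and $\|R\|\le r$ on $[0,3t_0\wedge S]$ on $A$, then
$$
 \|Q(\xi)-\theta_1\xi'(S)\|_{A,l}\le C_l\min\big\{1+r\ell^{-H},\ (t_0/\ell)^{H\vee1/2}(rt_0^{-H})^{1/3}\big\}.
$$
\end{lem}

\begin{proof}
By scaling let $\ell=1$. Assume first that $\|\xi\|_{C^5}\le C$. Put $t_\pm=t_0\pm1$ and $\tilde w=w-w(t_-)$. The bracket in \eqref{kxi} equals $(t-t')\psi(t,t')$, where
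$$
 \psi(t,t')=\int_0^1(\nu(1-x)-H)\,\xi''(t'+x(t-t'))\d x .
$$
Hence
$$
 K_\xi(t,t')=\frac1{\Gamma(s)\Gamma(2-s)}\,\partial_t^2\Big[(t-t')^2\int_0^1(1-x)^{1-s}x^s\psi(t'+x(t-t'),t')\d x\Big].
$$
In particular $K_\xi(t,t)=-\frac{s^2}2\xi''(t)$. By this formula and \eqref{symb}, both $K_\xi$ and $\partial_{t'}K_\xi$ are $O((1+t-t')^{-1})$ for $t'\in[t_-,t_+]$. They vanish for $t'>t_+$. Integration by parts in $t'$ and It\^o's formula show that the part of $Q(\xi)$ with $t'\ge t_-$ equals
\begin{multline*}
 \theta_1\xi'(S)-\frac{s^2}4\xi''(t_+)\|\tilde w(t_+)\|^2+\frac{s^2}4\int_{t_-}^{t_+}\xi'''\|\tilde w\|^2\\
 -\int_{t_-}^{t_+}\tilde w(t')\cdot\Big(\int_{t'}^S\partial_{t'}K_\xi(t,t')\d w(t)\Big)\d t'.
\end{multline*}

The remaining part is $\int I^{-1}(\xi P'-H\xi'P)\cdot\d w$, where $P(t)=\int_0^{t_-}k(t-t')\d w(t')$ on $[t_0,t_+]$. Note that $\|I^{-1}(\xi f'-H\xi'f)\|_2\le C\|f\|_{C^3[t_0,t_+]}$. Expand $P$ by Taylor's formula with integral remainder. This writes the remaining part as a mixture, of bounded total mass, of products $P^{(j)}(x)\cdot\int f\d w$ with $j\le5$, $x\in[t_0,t_+]$ and $\|f\|_2\le C$.

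By \eqref{subg} and H\"older's inequality, it remains to estimate $\tilde w$ and $P^{(j)}$. The variables $\tilde w(t')$, $P(x)-R(x)$ and $P^{(j)}(x)$, $j\ge1$, are Wiener integrals of bounded variance. This gives the first bound. On the other hand, integration by parts gives
$$
 \|P^{(j)}(x)\|_{A,l}\le C(1+t_0^\nu)\sup_{t\le t_0}\|w(t)\|_{A,l}.
$$
Together with \eqref{wsmall} this gives the second bound. Taking $A=\Omega$ gives the bound on $\|K_\xi\|_2$.

A general bump has bounded $C^5$ norm unless $t_+$ is within distance $1$ of $S$. In that case subtract the first order Taylor polynomial of $\xi$ at $S$, multiplied by a smooth cutoff. Cut the rest into pieces on which $S-t\asymp2^{-i}$. The $i$-th piece is $C2^{-i}$ times a bump of length $\asymp2^{-i}$ of the kind already treated. Since $H\vee\frac12<1$, all three bounds can be summed over $i$.
\end{proof}

\begin{lem}\label{lem:flow}
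Let $\phi_\lambda:[0,N]\to[0,S_\lambda]$ be increasing diffeomorphisms such that $\lambda\mapsto\phi_\lambda$ is continuously differentiable in $C^1[0,N]$. Assume that $\xi_\lambda:=(\partial_\lambda\phi_\lambda)\circ\phi_\lambda^{-1}$ is a linear combination of bumps, with $\|K_{\xi_\lambda}\|_2$ bounded. Put $R_\lambda:=(\phi_\lambda')^{-H}\,R\circ\phi_\lambda$. Then for every Borel set $\mathcal B$ of paths, $\P(R_\lambda\in\mathcal B)$ is absolutely continuous in $\lambda$, with derivative $\E[Q(\xi_\lambda);R_\lambda\in\mathcal B]$.
\end{lem}

\begin{proof}
In law, $R_\lambda$ is the Wiener integral of the kernel $\phi_\lambda'(x)^{-H}k(\phi_\lambda(x)-\phi_\lambda(x'))\phi_\lambda'(x')^{1/2}$. Differentiating this kernel in $\lambda$ replaces $k$ by $k_{\xi_\lambda}$. Since $IK_\xi=k_\xi$, any two coordinates $G_1,G_2$ of values of $R_\lambda$ satisfy $\partial_\lambda\E G_1G_2=\E[Q(\xi_\lambda)G_1G_2]$. As $Q$ lies in the second chaos, Gaussian integration by parts gives
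$$
 \partial_\lambda\E f(G)=\frac12\sum_{i,j}\E[Q(\xi_\lambda)G_iG_j]\;\E\partial_{ij}f(G)=\E[Q(\xi_\lambda)f(G)]
$$
for smooth cylindrical $f$ with bounded derivatives. Integrate in $\lambda$ and apply the monotone class theorem.
\end{proof}

For a function $r$ on $[0,S]$ let
$$
 F(r):=-\log\P(\|R\|\le r\text{ on }[0,S]),\qquad v:=r^{-1/H},\qquad n(t):=t\,v(t).
$$
The functional $F$ is convex and nonincreasing. Let $S\ge2$. We call a continuous $r$ \emph{regular} with constant $C_0$ if $C_0^{-1}t^{H(1-\beta)}\le r(t)\le C_0$ on $[0,1]$ and, for $1\le t'\le t<S$ and $1\le j\le5$,
\begin{equation}\label{reg}
 |t^j(\log v)^{(j)}(t)|\le C_0(1-t/S)^{1-j},\qquad
 C_0^{-1}(t/t')^\beta\le n(t)/n(t')\le C_0\,t/t' .
\end{equation}

\begin{prop}\label{prop:smooth}
Consider a sequence of regular functions $r$ with a common constant, with $S\to\infty$, that converges locally uniformly on $[1,\infty)$. Let $L_0\ge1$. Let $E$ be a sequence of events determined by $R|_{[0,L_0]}$, contained in $E^*:=\{\sup_{[0,L_0]}\|R\|\le M\}$, whose indicators converge in probability. Then
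\begin{equation}\label{smoothlim}
 v(S)^{\theta_1}\exp\Big(\kappa_0\int_1^Sv\Big)\,\P\big(E,\ \|R\|\le r\text{ on }[L_0,S]\big)
\end{equation}
has a finite limit, which is positive for $E=E^*$. Moreover, uniformly over regular $r$ with a given constant,
\begin{equation}\label{unif}
 F(r)=\kappa_0\int_1^Sv+\theta_1\log v(S)+O(1).
\end{equation}
\end{prop}

\begin{proof}
Fix a large $L\ge L_0$ and let $v_L:=\lim v(L)$. Define $\phi:[0,N]\to[0,S]$ by
$$
 \phi^{-1}(t)=\int_0^t(v/v_L)^{1-\chi_L}.
$$
It is the identity on $[0,L]$. The function $\bar v:=\phi'\cdot v\circ\phi$ equals $v_L$ after $\phi^{-1}(2L)$. Also $\int_1^N\bar v=\int_1^Sv$ and $\phi'(N)=v_L/v(S)$.

Put $\phi_\lambda(x):=x^{1-\lambda}\phi(x)^\lambda$. By \eqref{reg}, $Lv_L+\int_L^tv\asymp n(t)$ for $t\ge L$. So, in logarithmic coordinates, the first derivative of $\phi$ is $\asymp1$. By \eqref{reg} again, its $j$-th derivative is $O(\delta^{2-j})$ for $2\le j\le5$, where $\delta$ is the distance to the right endpoint, truncated at $1$. The same then holds for $\phi_\lambda$ and its inverse. The constants do not depend on $L$ or $\lambda$.

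At $t=\phi_\lambda(x)$ we have $\xi_\lambda(t)=t\log(\phi(x)/x)$. Hence $\xi_\lambda$ is a sum, over dyadic scales $t\ge L/2$, of boundedly many bumps of length $\asymp t$ at points $\asymp t$, with coefficients $O(\log t)$.

Let $\mathcal B$ be the set of paths that satisfy $E$ and have norm at most $\bar v^{-H}$ on $[L_0,N]$. Define $\mathcal B^*$ in the same way with $E^*$. The event in \eqref{smoothlim} is $\{R_1\in\mathcal B\}$, while $R_0=R$. On $\{R_\lambda\in\mathcal B^*\}$ we have, for $t=\phi_\lambda(x)\ge L_0$,
$$
 \|R(t)\|\le Ct^Hn(\phi(x))^{-H}\le Ct^{H(1-\beta)},
$$
since $t\le C\phi(x)$. Note that $\xi_\lambda'(S_\lambda)=\partial_\lambda\log\phi_\lambda'(N)$. Lemma~\ref{lem:flow} and the second bound of Lemma~\ref{lem:Q} therefore give
$$
 \big|\partial_\lambda\big[\phi_\lambda'(N)^{-\theta_1}\P(R_\lambda\in\mathcal B)\big]\big|
 \le CL^{-c}\,\phi_\lambda'(N)^{-\theta_1}\P(R_\lambda\in\mathcal B^*).
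$$
Use this first for $\mathcal B^*$ and then for $\mathcal B$. We obtain
$$
 (v(S)/v_L)^{\theta_1}\,\P(R_1\in\mathcal B)=\P(R\in\mathcal B)+O(L^{-c})\,\P(R\in\mathcal B^*).
$$

For fixed $L$ the functions $\bar v$ converge uniformly, so Proposition~\ref{prop:straight} applies to $\mathcal B$ and $\mathcal B^*$. By GCI, the limit for $\mathcal B^*$ is positive. Thus, for $E=E^*$, the upper and lower limits of \eqref{smoothlim} lie in $(0,\infty)$ and have ratio $1+O(L^{-c})$. For general $E$ they then differ by $O(L^{-c})$. Let $L\to\infty$.

Since $\P(\|R(t)\|\le ct^{H(1-\beta)}\text{ on }[0,1])>0$, GCI shows that replacing the constraint on $[0,1]$ by $E^*$ changes $F$ by $O(1)$. Now \eqref{unif} follows by a subsequence argument and the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Rough tubes}\label{sec:rough}

We first split $Y$ into independent smooth and rough parts. By \eqref{spec}, $\hat\rho^{1/2}$ is analytic and $O((1+|\omega|)^{-s})$ in a strip around $\R$. So $U$ is the convolution of white noise with a kernel $\varphi$ such that $e^{\pm cx}\varphi(x)$ belong to the Sobolev space of order $H/2$.

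Take $\psi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\psi(\cdot-j)^2=1$, and let $(e_l)_{l\ge1}$ be the trigonometric basis of $L^2[-1,1]$. The functions $e_{jl}=(\psi e_l)(\cdot-j)$ form a Parseval frame. Hence $U=\sum\eta_{jl}\,\varphi*e_{jl}$ in law, with independent standard Gaussian $\eta_{jl}$. Fix a small $\epsilon_0>0$. Let $U^{\rm s}$ collect the terms with $l\le e^{\epsilon_0|j|}$, and let $U^{\rm r}$ collect the others. We have
$$
 |(\varphi*e_{jl})^{(i)}(\sigma)|\le Cl^ie^{-c|\sigma-j|},\qquad
 \sum_ll^H(\varphi*e_{jl})(\sigma)^2\le Ce^{-c|\sigma-j|}.
$$
So the standard deviation of $\partial^iU^{\rm s}(\sigma)$ is $O(e^{7\epsilon_0|\sigma|})$ for $i\le6$, and that of $U^{\rm r}(\sigma)$ is $O(e^{-2c_0|\sigma|})$, where $c_0=\epsilon_0H/4$. The covariances of both processes are dominated by that of $U$.

Let $Y=\Ys+\Yr$ be the corresponding decomposition, and put $U^Z(\sigma)=e^{-H\sigma}Z(e^\sigma)$, which is smooth and stationary. For $\Xi:=(\Ys,\Yr,Z)$ define
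$$
 \|\Xi\|:=\sup_{\sigma\in\R}\Big[\frac{|U^{\rm s}|+\|U^Z\|}{1+|\sigma|}+e^{c_0|\sigma|}|U^{\rm r}|
 +e^{-H\beta|\sigma|/4}\sum_{i=1}^5\big(|\partial^iU^{\rm s}|+\|\partial^iU^Z\|\big)\Big].
$$
If $\epsilon_0$ is small, Dudley's bound and the Borel--Cantelli lemma show that the bracket tends to zero at $\pm\infty$ almost surely. So $\Xi$ is a centered Gaussian vector in a separable Banach space with this norm.

Now let $r$ be regular and $y_0:=r^p$, so that $v=y_0^{-\alpha}$. For deterministic continuous functions $y$ and $Z'$ put
\begin{equation}\label{calF}
 \F(y,Z'):=-\log\P\big(\|R+Z'\|^p\le y\text{ on }[0,S]\big)-F(r)+\alpha\kappa_0\int_1^Sy_0^{-\alpha-1}(y-y_0).
\end{equation}
This functional is convex by Pr\'ekopa's inequality, and $\F(y_0,0)=0$. For continuous $\zeta$ vanishing on $[0,1]$, let $|\zeta|_*$ be the Minkowski functional of the set $\{\zeta:\F(y_0\pm\zeta,0)\le1\}$. It is a seminorm, and by convexity
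\begin{equation}\label{lower}
 \F(y_0+\zeta,0)\ge-|\zeta|_* .
\end{equation}

\begin{prop}\label{prop:rough}
Let $r$ be regular with constant $C_0$. Let $\eps>0$ satisfy $\eps t^H/y_0(t)\le C_0\,n(t)^{-1/2}$ on $[1,S]$. Then
$$
 \E|\eps(1-\chi_L)\Yr|_*\le CL^{-c},\qquad L\ge4,
$$
where $c$ and $C$ depend on $r$, $S$ and $\eps$ only through $C_0$.
\end{prop}

\begin{proof}
It suffices to prove $\E|\eps(\chi_{2t}-\chi_t)\Yr|_*\le Ct^{-c}$ for $4\le t\le S$. Fix $t$, put $n=n(t)$, and call $[t/2,5t]\cap[0,S]$ the window. Recall that $ct^\beta\le n\le Ct$.

\step{Step 1: A Lipschitz bound.}
Let $J$ be an interval in the window. By Anderson's inequality, GCI, \eqref{sd} and the stationarity of the increments of $X$,
$$
 -\log\P(\|R\|\le c\,r(t)\text{ on }J)\le C\big(|J|v(t)+\log(2+n)\big).
$$
By GCI, this bounds the cost of halving on $J$ any radius that is comparable to $r$ there. By convexity, any two such radii with $|\log(r_1/r_2)|\le x1_J$, $x\le1$, satisfy
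\begin{equation}\label{lip}
 |F(r_1)-F(r_2)|\le Cx\big(|J|v(t)+\log(2+n)\big).
\end{equation}
In particular, $|\zeta|_*\le Cn\sup|\zeta/y_0|$ for $\zeta$ supported in the window.

\step{Step 2: Reduction to a single scale.}
Put $\bar y:=y_0\,v(t)/v$. Expand $\eps(\chi_{2t}-\chi_t)\Yr/\bar y$ in a $C^5$ orthonormal wavelet basis of $[0,S]$ as constructed in \cite{CDV}. The expansion converges uniformly. We start at a mesh $\asymp t$ so small that only functions supported well inside the window, apart from its possible endpoint $S$, occur. There are $O(1)$ scaling functions. At each mesh $\ell$ there are $O(t/\ell)$ wavelets $\psi_i$. They have mean zero and supports of length $O(\ell)$ with bounded overlap. We normalize them so that $\|\psi_i\|_2^2=\ell$; then $|\psi_i^{(j)}|\le C\ell^{-j}$.

The RKHS of $\Yr$ embeds contractively in that of $Y$, which is locally contained in the Sobolev space of order $s$. After rescaling $t$ to $1$, the function $y_0(t)/\bar y$ is bounded in this space, by \eqref{reg} and $s<3/2$. The space is an algebra, since $s>1/2$. So the covariance matrix of the coefficients at mesh $\ell$ has norm at most $Cn^{-1}(\ell/t)^{2H}$. Its trace is at most $Cn^{-1}(t/\ell)t^{-2c_0}$. Hence its norm is at most
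\begin{equation}\label{coef}
 Cn^{-1}\min\big\{(\ell/t)^{2H},\ (t/\ell)\,t^{-2c_0}\big\}.
\end{equation}

If $\psi$ is a scaling function, then $(y_0\pm cn^{-1/2}\bar y\psi)^{1/p}$ is regular. So \eqref{unif} and Taylor's formula give $|n^{-1/2}\bar y\psi|_*\le C$. The scaling functions therefore contribute $O(t^{-c_0})$.

For the wavelets at mesh $\ell$, put $\mu:=\ell v(t)=n\ell/t$ and fix a small $\epsilon>0$. We claim that, with independent standard Gaussian $\eta_i$,
\begin{equation}\label{claim}
 \E|\zeta|_*\le C_\epsilon,\qquad\text{where}\quad
 \zeta:=\delta\,\bar y\sum_i\eta_i\psi_i,\quad \delta:=n^{-1/2-\epsilon}\min(1,\mu)^{3H/4}.
\end{equation}
Given this, Anderson's inequality and \eqref{coef} bound the contribution of mesh $\ell$ by
$$
 Cn^\epsilon\min\big\{(\ell/t)^H,(t/\ell)^{1/2}t^{-c_0}\big\}\quad\text{if }\mu\ge1,\qquad
 Cn^{\epsilon-H}\mu^{H/4}\quad\text{if }\mu<1 .
$$
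For small $\epsilon$, the sum over the dyadic meshes is $O(t^{-c})$, as required.

For bounded $n$, \eqref{claim} follows from Step 1. The mean of a Gaussian seminorm is at most a constant times its median. So it remains to show that $\F(y_0+\zeta,0)\le1$ with probability tending to one as $n\to\infty$, uniformly in $\ell$. The linear term in \eqref{calF} vanishes here, because $\int\psi_i=0$.

\step{Step 3: Long wavelets, $\mu\ge1$.}
We may replace $\eta_i$ by $\eta_i1_{|\eta_i|\le\log n}$. Put $x_i=-\alpha\delta\eta_i$ and $v_i=v+v(t)\sum_{j\le i}x_j\psi_j$. The last of these functions differs from $(y_0+\zeta)^{-\alpha}$ by a factor $1+O(\delta^2\log^2n)$ on the window. By \eqref{lip}, this difference is negligible.

Fix $i$. For $x$ between $0$ and $x_i$, let $v^x=v_{i-1}+xv(t)\psi_i$, and let $A^x$ be the event that $R$ stays in the tube of radius $(v^x)^{-H}$. Let $\phi_x$ be the identity on $[0,1]$, and define it after $1$ by $\int_1^{\phi_x(\cdot)}v^x=\int_1^\cdot v_{i-1}$. In the notation of Lemma~\ref{lem:flow}, $A^x$ is the event that $R_x$ stays in the tube of radius $v_{i-1}^{-H}$, and
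$$
 \xi_x=-\frac{v(t)}{v^x}\int_0^\cdot\psi_i .
$$
The primitive of $\psi_i$ vanishes at $S$. So, by \eqref{reg}, both $\xi_x$ and $(\xi_x-\xi_0)/x$ are bounded multiples of bumps of length $\asymp\ell$. Since $r(t)\ell^{-H}=\mu^{-H}\le1$, Lemma~\ref{lem:Q} bounds all moments of the corresponding variables $Q$, conditionally on any of the events $A^x$.

By \eqref{lip}, the total variation distance between $\P(\cdot\,|A^x)$ and $\P(\cdot\,|A^0)$ is at most $C|x|\mu\log n$. Lemma~\ref{lem:flow} and H\"older's inequality now give
$$
 F(v_i^{-H})-F(v_{i-1}^{-H})=-x_i\,\E[Q(\xi_0)|A^0]+O\big(|x_i|^{2-\epsilon}\mu\log n\big).
$$
The conditional expectation is bounded and depends only on $\eta_1,\dots,\eta_{i-1}$. So the main terms form a martingale of variance $O(n\delta^2)\to0$. The $O(n/\mu)$ remainders add up to $O(n\delta^{2-\epsilon}\log^3n)\to0$.

\step{Step 4: Short wavelets, $\mu<1$.}
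With probability tending to one, $\max|\eta_i|\le\Lambda:=\log(n/\mu)$. By \eqref{lip} we may discard the $O(1)$ wavelets within distance $2\ell$ of $S$. We may also linearize the radius to $r+\delta\sum\eta_if_i$, where $f_i=r\bar y\psi_i/(py_0)$.

Each $f_i$ is a difference of two nonnegative functions of the same type: they have supports of length $O(\ell)$ with bounded overlap, and their $j$-th derivatives are $O(r(t)\ell^{-j})$ for $j\le2$. By the convexity of $F$ we may thus assume $f_i\ge0$. Put
$$
 \Psi:=\exp\Big(F(r)-F\big(r+\delta\sum\eta_if_i\big)\Big).
$$
We show that $\Psi\to1$ in probability.

Let $\vec\eta_i$ be independent standard Gaussian vectors in $\R^d$. Consider the two Gaussian fields
$$
 e\cdot R(t')-\delta\sum\eta_if_i(t')\qquad\text{and}\qquad e\cdot\Big(R(t')+\delta\sum\vec\eta_if_i(t')\Big),
$$
indexed by $t'$ and unit vectors $e$. Their variances agree, and the first has the larger covariances. By Slepian's inequality,
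$$
 e^{-F(r)}\,\E\Psi\ge\P\Big(\big\|R+\delta\sum\vec\eta_if_i\big\|\le r\text{ on }[0,S]\Big).
$$
The inequality $\|I^{-1}f\|_2^2\le C\|f\|_2^{2-s}\|f''\|_2^s$ gives $\|I^{-1}\sum x_if_i\|_2^2\le C\mu^{-2H}\sum x_i^2$. So we can realize $R$ as $c\mu^H\sum\vec\eta_i{}'f_i$ plus an independent Gaussian process. Then $R+\delta\sum\vec\eta_if_i$ has the law of
$$
 R+\big(\sqrt{c^2\mu^{2H}+\delta^2}-c\mu^H\big)\sum\vec\eta_i{}'f_i .
$$
On the symmetric convex event $\{\max\|\vec\eta_i{}'\|\le\Lambda\}$, the added term is $O(\delta^2\mu^{-H}\Lambda\,r)$ and is supported in the window. Since $n\delta^2\mu^{-H}\Lambda\to0$, GCI and \eqref{lip} yield $\E\Psi\ge1-o(1)$.

Finally, let $(-\pi_i)$ be a subgradient at zero of the convex function $(x_i)\mapsto F(r+\sum x_if_i)$. By monotonicity and \eqref{lip}, $0\le\pi_i\le C\log n$ and $\sum\pi_i\le Cn$. Thus $\Psi\le\exp(\delta\sum\pi_i\eta_i)$, and the right side tends to $1$ in $L^1$. Together with $\E\Psi\ge1-o(1)$, this gives $\Psi\to1$.
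\end{proof}

\section{Proof of the main result}\label{sec:proof}

The next lemma allows us to work on bounded sets of $\Xi$ only.

\begin{lem}\label{lem:loc}
Let $W_i\ge0$ be integrable log-concave functions of $\Xi$. Assume that, for every $M>0$, $\E[W_i;\|\Xi\|\le M]$ converges to a limit in $(0,\infty)$. Then $\E W_i$ converges to a limit in $(0,\infty)$.
\end{lem}

\begin{proof}
Let $p_i(M)=\E[W_i;\|\Xi\|\le M]/\E W_i$. A law with a log-concave density with respect to a Gaussian law satisfies the Gaussian isoperimetric inequality \cite{BL}. Applying this to finite-dimensional projections and passing to the limit, we get
$$
 \Phi^{-1}(p_i(M))\ge\Phi^{-1}(p_i(1))+c(M-1),\qquad M\ge1,
$$
where $\Phi$ is the standard normal distribution function. If $p_i(1)\to0$ along a subsequence, this forces $p_i(2)/p_i(1)\to\infty$, contrary to the assumption. So $\liminf p_i(1)>0$. The inequality then shows that $p_i(M)\to1$ as $M\to\infty$, uniformly in large $i$, and the lemma follows.
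\end{proof}

We turn to Theorem~\ref{thm}. It suffices to show that the ratio of the two sides, without the factor $C$, has a limit in $(0,\infty)$ along an arbitrary sequence $T\to\infty$.

\step{Step 1: Change of measure and of scale.}
Let $h_T(t):=T^qh(t/T)$. In the cases (i), (ii) and (iii), respectively, put
$$
 b:=1,\qquad b:=T^{(q-m)/(pH-m)},\qquad b:=(\log T)^{1/(2H(p-1))}.
$$
Define
$$
 S:=T/b,\quad g(t):=b^{-pH}h_T(bt),\quad \eps:=b^{-(p-1)H},\quad a_T:=ab^{-pH},\quad y:=a_T+g+\eps Y .
$$
By Lemma~\ref{lem:h}, $g$ converges locally uniformly to $ct^{q\wedge m}$, we have $g\ge ct^{q\wedge m}$ on $[0,1]$, and $g^{1/p}$ is regular with a constant independent of $T$. Moreover,
\begin{equation}\label{pot}
 \alpha(\alpha+1)\kappa_0\,\eps^2g(t)^{-\alpha-2}=\V(\log(t/S))\,t^{-2H-1}\le Ct^{-2H-1}.
\end{equation}
In particular, $\eps t^H/g(t)\le C(tg(t)^{-\alpha})^{-1/2}\le Ct^{-\beta/2}$ on $[1,S]$.

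Shift $Y$ by $h_T$. By \eqref{EL}, the linear functional in the Cameron--Martin density is $\alpha\kappa_0\int_0^Th_T^{-\alpha-1}Y$. Rescaling time by $b$, we find $\P(\tau_D\ge T)=e^{-\kappa T^\beta}\,\E W_T(\Xi)$, where
$$
 W_T:=\exp\Big(\kappa_0\int_0^S\big(g^{-\alpha}-\alpha g^{-\alpha-1}\eps Y\big)\Big)\,
 \P\big(\|R+Z\|^p\le y\text{ on }[0,S]\ \big|\ \Xi\big).
$$
The function $W_T$ is log-concave.

\step{Step 2: The reference law.}
Let $Z^\circ:=I^{-1}Z$. The identity $\int_0^1(\frac{1-x}x)^\nu\frac{\mathrm dx}{x+t}=\frac\pi{\sin\pi\nu}((1+1/t)^\nu-1)$ shows that
$$
 Z^\circ(t)=\frac{\sin\pi\nu}\pi\int_0^\infty\frac{(t'/t)^\nu}{t+t'}\d w_-(t').
$$
So the coordinates of $e^{\sigma/2}Z^\circ(e^\sigma)$ are stationary. Their covariance decays exponentially and has Fourier transform $f(\omega)=\sin^2\pi\nu/(\cosh^2\pi\omega-\sin^2\pi\nu)$. Expanding the logarithm and using the power series of $\arcsin^2$, we get
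$$
 \frac1{2\pi}\int_\R\log(1+f)=\frac1{2\pi^2}\sum_{j\ge1}\frac{(2\sin\pi\nu)^{2j}}{j^2\binom{2j}j}=\nu^2 .
$$
Put
\begin{align*}
 W_T'&:=\exp\Big(-\frac12\int_1^S\big[\V(\log(t/S))\,t^{-2H-1}Y(t)^2+\|Z^\circ(t)\|^2\big]\d t\Big),\\
 \Pi_T&:=g(S)^{\alpha\theta_1}\exp\Big(\alpha\kappa_0a_T\int_1^Sg^{-\alpha-1}\Big).
\end{align*}
By \eqref{KA}, $\E W_T'\sim C\Delta(S)S^{-\theta_2}$. Our aim is to prove
\begin{equation}\label{goal}
 \E W_T\sim C\,\Pi_T\,\E W_T' .
\end{equation}

Let $W_T''$ be $W_T'$ with $\Ys$ in place of $Y$. Let $\Q_T$ be the law of $\Xi$ weighted by $W_T''/\E W_T''$. It is centered Gaussian. Under $\Q_T$, the process $\Yr$ keeps its law and remains independent of $(\Ys,Z)$.

On the RKHS of $\Xi$, the quadratic forms in $W_T''$ define uniformly bounded nonnegative operators $\Omega_T$, because $\V$, $\hat\rho$ and $f$ are bounded. These operators converge strongly, since $\V(\log(t/S))$ converges for each $t$. So the covariances $(1+\Omega_T)^{-1}$ converge strongly. The laws $\Q_T$ are tight by Anderson's inequality, and hence converge weakly to a centered Gaussian law. By Skorokhod's theorem we may assume that $\Xi=\Xi_T$ has law $\Q_T$ and converges almost surely in norm.

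Fix $M>0$. From now on we work on $\{\|\Xi\|\le M\}$, whose boundary is a null set for the limit law. Constants may depend on $M$. On this set $\log(W_T'/W_T'')$ is bounded and converges. We shall prove:

\medskip\noindent
$(*)$\quad On $\{\|\Xi\|\le M\}$, the variables $W_T/(\Pi_TW_T'')$ are uniformly integrable and converge in probability to a limit that is not almost surely zero.

\medskip\noindent
Then Lemma~\ref{lem:loc}, applied to $W_T/(\Pi_T\E W_T'')$ and to $W_T'/\E W_T''$, gives \eqref{goal}.

\step{Step 3: The smooth part.}
Choose $L_0\ge4$ such that $\eps(|\Ys|+|\Yr|)\le g/4$ on $[L_0,S]$. For $L\ge L_0$ put
$$
 y_0:=a_T+g+\eps(1-\chi_{L_0})\Ys,\qquad \zeta_L:=\eps(1-\chi_L)\Yr,\qquad y_L:=y-\zeta_L .
$$
Then $y_L=y_0$ after $2L$. The functions $r=y_0^{1/p}$ are regular with a common constant and converge locally uniformly. Define $\F$ and $|\cdot|_*$ with this $y_0$. Proposition~\ref{prop:rough} applies conditionally on $(\Ys,Z)$. It shows that $|\zeta_L|_*\to0$ in probability as $L\to\infty$, uniformly in $T$. By Gaussian concentration, each exponential moment of $|\zeta_{L_0}|_*$ is bounded uniformly in $T$.

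By the definitions,
$$
 \frac{W_T}{\Pi_TW_T''}=\exp\Big(\Gamma_T-\F(y,Z)+\frac12\int_1^S\|Z^\circ\|^2\Big),
$$
where
\begin{align*}
 \Gamma_T={}&\Big[-F(r)+\kappa_0\int_1^Sy_0^{-\alpha}-\alpha\theta_1\log g(S)\Big]
 +\kappa_0\int_0^1\big(g^{-\alpha}-\alpha g^{-\alpha-1}\eps Y\big)\\
 &+\kappa_0\int_1^S\Big[g^{-\alpha}-\alpha g^{-\alpha-1}(y-g)-y_0^{-\alpha}+\alpha y_0^{-\alpha-1}(y-y_0)
 +\tfrac{\alpha(\alpha+1)}2g^{-\alpha-2}(\eps\Ys)^2\Big].
\end{align*}
The second term is bounded and converges, because $\alpha q<1$ and $H-q(\alpha+1)>-1$. So does the third: its integrand is $O(t^{-1-c})$ by Taylor's formula, \eqref{pot} and $a_T\le a\eps$. Since $y_0(S)\sim g(S)$, the first term is bounded by \eqref{unif}. It converges by Proposition~\ref{prop:smooth}; the convergence of the initial events is checked in the next step. Thus $\Gamma_T$ is bounded and converges.

\step{Step 4: The initial part of the path.}
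Call an outcome \emph{good} if, for some $\lambda\in(0,1/4)$, we have $y\ge2\lambda y_0$ on $[0,S]$ for all large $T$.

If $p<p_c$, the minimum of $\lim y$ over $[0,2L_0]$ has no atom at zero. So almost surely either the outcome is good, or $W_T=0$ for all large $T$. Good outcomes have positive probability, because small balls do.

If $p\ge p_c$, all outcomes are good. Indeed, $\eps\to0$. Choose $\vartheta\in(1/p,H/m)$. On $[0,1]$ we have $a_T+g\ge ca_T^{1-\vartheta}t^{m\vartheta}$ and $|Y(t)|\le Ct^{m\vartheta}$, and $\eps=o(a_T^{1-\vartheta})$.

Consider a good outcome. Fix $L'\ge1$ and put $Z':=\chi_{L'}Z$. On any fixed time interval, the indicator of the event $\{\|R+Z'\|^p\le y_L\}$ converges in probability with respect to $R$. For $p<p_c$ this holds because the limit of $\sup(\|R+Z'\|^p-y_L)$ has a negative essential infimum and hence no atom at zero. For $p\ge p_c$ the same argument works away from $t=0$. Near $t=0$ the constraint then holds with probability close to one, since $y_L\ge ct^m$ and $m<pH$. The same reasoning applies, for every outcome, to the event $\{\|R\|^p\le y_0\}$. By Proposition~\ref{prop:smooth}, $\F(y_L,Z')$ converges in $(-\infty,\infty]$.

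Next, for fixed $L$,
\begin{equation}\label{extra}
 \limsup_{T\to\infty}\F\big(y_0+(1+\lambda)(y_L-y_0),\,(1+\lambda)Z'\big)<\infty .
\end{equation}
Indeed, the first argument is at least $\lambda y_0$ and equals $y_0$ after $2L$. Since $\|Z(t)\|=o(r(t))$ at zero, uniformly in $T$, there is a fixed $f\in C_c^\infty(0,2L')$ with $\|(1+\lambda)Z'-f\|\le\lambda r/2$ for large $T$. Shifting a symmetric event by $f$ costs at most the factor $\exp(-\|I^{-1}f\|_2^2/2)$. By GCI, narrowing the tube $r$ to $\lambda r/2$ on a fixed interval costs a bounded factor. This proves \eqref{extra}. By convexity, the limit of $\F(y_L,Z')$ is finite.

\step{Step 5: The rough part.}
Fix $L_1\ge L_0$. If $|\zeta|_*<\lambda/2$, then $(y_{L_1}+\zeta,Z')$ is a convex combination of the point in \eqref{extra}, taken with $L=L_1$, and of $(y_0+(1+1/\lambda)\zeta,0)$. At the latter point $\F\le1$. So the convex function $\zeta\mapsto\F(y_{L_1}+\zeta,Z')$ is bounded above on this ball and bounded at its center. It is therefore Lipschitz on $\{|\zeta|_*\le\lambda/4\}$, uniformly in large $T$.

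Note that $y=y_{L_1}+\zeta_{L_1}$ and $y_L=y_{L_1}+\zeta_{L_1}-\zeta_L$. Choose first a small deterministic $\lambda$, then a large $L_1$, and then a large $C'$. For every $L\ge L_1$ and all large $T$ we obtain
$$
 |\F(y,Z')-\F(y_L,Z')|\le C'|\zeta_L|_*
$$
on the good set, outside an event of arbitrarily small probability. Letting $L\to\infty$, we conclude that $\F(y,\chi_{L'}Z)$ converges in probability on the good set to a finite limit.

\step{Step 6: The influence of the past.}
Put $f_{L'}:=I^{-1}((1-\chi_{L'})Z)$. This function vanishes before $L'$, and $\|f_{L'}^{(j)}(t)\|\le Ct^{-1/2-j+H\beta/4}$ for $j=0,1$, by \eqref{symb}. In this step $\P$ and $\E$ refer to $w$, with $\Xi$ frozen.

Let $A:=\{\|R+\chi_1Z\|^p\le y\text{ on }[0,S]\}$. It is contained in the symmetric convex event
$$
 A^*:=\big\{\|R\|^p\le y_0+\zeta_{L_0}+C1_{[0,2L_0]}\text{ on }[0,S]\big\}.
$$
On $A^*$ we have $\|R(t)\|\le C(1+t)^{H(1-\beta)}$. Integration by parts and \eqref{wsmall} give
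\begin{equation}\label{tail}
 \Big\|\int_0^Sf_{L'}\cdot\d w\Big\|_{A^*,l}\le C\sqrt l\;(L')^{-H\beta/12}.
\end{equation}
Let $\mathcal N:=\exp(-F(r)+\alpha\kappa_0\int_1^Sy_0^{-\alpha-1}(y-y_0))$. By GCI and \eqref{lower},
\begin{equation}\label{Astar}
 \P(A^*)\le C\,\mathcal N\exp|\zeta_{L_0}|_* .
\end{equation}

Put $f_\infty=0$ and $\chi_\infty=1$. For $1\le L'\le\infty$, the Cameron--Martin formula gives
$$
 G_{L'}:=\mathcal N^{-1}\,\E\Big[\exp\int_0^S(f_1-f_{L'})\cdot\d w;\ A\Big]
 =\exp\Big(-\F(y,\chi_{L'}Z)+\frac12\int_0^S\|f_1-f_{L'}\|^2\Big).
$$
For finite $L'$, $G_{L'}$ converges in probability by Step 5, since $f_1-f_{L'}=O(t^{-1-s})$. By \eqref{tail} and \eqref{Astar},
$$
 G_\infty\le C\exp|\zeta_{L_0}|_*,\qquad |G_\infty-G_{L'}|\le C(L')^{-c}\exp|\zeta_{L_0}|_* .
$$
So $G_\infty$ is uniformly integrable and converges in probability. Jensen's inequality gives $G_\infty\ge G_1\exp(-Ce^{|\zeta_{L_0}|_*}/G_1)$, so the limit is positive on the good set.

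Finally, $Z^\circ-f_1=I^{-1}(\chi_1Z)=O(t^{-1-s})$. Hence $\int_0^S\|f_1\|^2-\int_1^S\|Z^\circ\|^2$ is bounded and converges. Together with Step 3 this proves $(*)$, and therefore \eqref{goal}.

\step{Step 7: Collecting the factors.}
Since $g(S)^\alpha=h(1)^\alpha T^{-\beta}S$, we have shown that
$$
 \P(\tau_D\ge T)\sim C\,T^{-\beta\theta_1}S^{\theta_1-\theta_2}\,\Delta(S)\,
 \exp\big(-\kappa T^\beta+a\Sigma_T\big),\qquad \Sigma_T:=\alpha\kappa_0\int_b^Th_T^{-\alpha-1}.
$$
The factor $\Delta(S)$ is given by Lemma~\ref{lem:det}. In the three cases, $S$ equals $T$, $T^{\beta/(1-\alpha m)}$ and $T(\log T)^{-1/(2H(p-1))}$. It remains to evaluate $\Sigma_T$.

We always have $h_T(t)^{-\alpha-1}\le Ct^{q-2H-1}$. If $p<p_c$ or $H>1/2$, then $q<2H$. So $\Sigma_T$ converges and is absorbed in $C$.

If $H<1/2$ and $p>p_c$, then $m(\alpha+1)<1$. Hence $\kappa_1<\infty$ and
$$
 \Sigma_T=\kappa_1T^{q-2H}-\alpha\kappa_0\,b^{-pH}\int_0^1g^{-\alpha-1}=\kappa_1T^{\beta/2-H}+o(1).
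$$

If $H<1/2$ and $p=p_c$, then $q=2H$, and Lemma~\ref{lem:h}(iii) gives
$$
 \Sigma_T=2A(-\log S)=\kappa_2(\log T)^{1/(\alpha+2)}+o(1).
$$
Theorem~\ref{thm} is proved.\qed

\section{Generalizations and open questions}\label{sec:gen}

\paragraph*{Width parameter.}
Let $K>0$ and $\lambda=K^{1/(H(p-1))}$. By self-similarity, staying in $\{\|x\|^p\le K(a+y)\}$ up to time $T$ has the same probability as staying in $\{\|x\|^p\le a\lambda^{-H}+y\}$ up to time $T/\lambda$. So Theorem~\ref{thm} covers these domains, with the same $p_c$, $\gamma$ and $\gamma'$.

\paragraph*{Brownian motion.}
For $H=1/2$ only case (i) occurs, and $\hat\rho(\omega)=(\omega^2+1/4)^{-1}$. This gives $\gamma_0=1/(2(p+1))$ and $\gamma=(1-d)/(2(p+1))$. The exponent $\theta_2$, the transition at $p_c$ and the second term in the exponential have no Brownian counterpart.

\paragraph*{Open questions.}
The proof yields neither a formula for $C$ nor a rate of convergence. A closed formula seems out of reach as long as $\kappa_{H,d}$ is unknown for $H\ne1/2$. We have also not treated the variant, discussed in \cite{AL}, in which $X$ and $Y$ have different Hurst parameters.

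\end{document}
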